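\documentclass[11pt]{iopart}
\usepackage{iopams}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bx}{{\boldsymbol\xi}}
\newcommand{\cI}{{\cal I}}

\begin{document}

\title{Gauge fields beyond the recoil limit for ultracold atoms in sliding optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a scheme that realizes the Harper Hamiltonian, at any flux, with a tunnel energy $J$ that increases with the lattice depth $V_0$. The two clock states of a two-electron atom are held in lattices that slide across each other, and they are coupled by plane-wave pulses whenever the wells coincide. Starting from the continuum Schr\"odinger equation, we prove that an error $\epsilon$ per tunneling time is compatible with $J\geq c\,\hbar\omega/\ln^4(1/\epsilon)$, where $\omega\propto\sqrt{V_0}$ is the oscillation frequency in a well. The bound is independent of the flux and of the system size. In deep enough lattices, $J$ thus exceeds any multiple of the recoil energy, which limits static and photon-assisted schemes. We also show that no drive with comparable forces and a period shorter than a fraction of the tunneling time can do better than $J\sim\hbar\omega$. The construction extends to longer-range hopping and, with a weaker dependence on $\epsilon$, to a fixed number of bosons with bounded interactions.
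\end{abstract}

\section{Introduction}

Fractional quantum Hall liquids are protected by an energy gap. An atomic gas can reach them only if this gap exceeds the temperature and allows preparation before heating sets in. In a lattice the gap is limited by the tunnel energy \cite{sorensen}, and the Laughlin and Pfaffian states prepared so far contain only a few atoms \cite{leonard,kwan}. It is therefore important to know how large a tunnel energy can be combined with a uniform artificial magnetic field.

The reference model is that of Harper \cite{harper}. On a square lattice with sites $\bn\in\mathbb{Z}^2$, spacing $d$ and flux $\alpha$ per plaquette, hopping by a vector $\bl$ is described in the Landau gauge by
\begin{equation}
D_\bl|\bn\rangle=e^{2\pi i\alpha\,\ell_x(n_y+\ell_y/2)}\,|\bn+\bl\rangle ,
\label{eq:D}
\end{equation}
and the Hamiltonian is
\begin{equation}
H_{\rm Harper}=-J\left(D_{{\bf e}_x}+D_{{\bf e}_y}+{\rm h.c.}\right).
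\label{eq:harper}
\end{equation}
Jaksch and Zoller proposed to obtain (\ref{eq:harper}) by laser-assisted tunneling in a tilted, state-dependent lattice \cite{jz}. Gerbier and Dalibard (GD) removed the tilt, using the clock transition of two-electron atoms, a superlattice and three laser frequencies \cite{gd}. Their tunnel energy is proportional to the overlap of neighboring orbitals. It falls from $0.016\,E_{\rm R}$ to $0.009\,E_{\rm R}$ as the depth goes from $10$ to $30\,E_{\rm R}$, where $E_{\rm R}=\pi^2\hbar^2/2md^2$ is the recoil energy for a lattice of period $d$ and atoms of mass $m$. The photon-assisted schemes realized since then \cite{munich,mit,leonard,kwan} also rely on such overlaps, and operate well below $E_{\rm R}$.

Optical flux lattices \cite{cooper} do better, and now offer nearly ideal flat bands \cite{nascimbene,sommer,burba}. They are however static. The gap above a filled lowest band with unit Chern number and density $n$ is then at most $2\pi\hbar^2n/m$ \cite{onishi}. At $\alpha=1/4$ the first gap of (\ref{eq:harper}) is $1.53\,J$, so that any static realization in the lowest bands has $J\leq0.21\,E_{\rm R}$.

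A faster way of moving atoms is state-dependent transport \cite{mandel,daley}. Sajid {\it et al} proposed to use it in magnetic quantum walks, precisely to escape the recoil scale \cite{sajid}, and Gonz\'alez-Cuadra {\it et al} to use it in tunneling gates between tweezers \cite{gonzalez}. The former have a spectrum different from that of (\ref{eq:harper}). The latter approach a Hamiltonian through a Trotter formula, whose error decreases only as a power of the time step.

In this paper we show that transport and global plane-wave pulses give the Harper model itself, with an accuracy that costs only logarithms. Let $\hbar\omega=2\sqrt{V_0E_{\rm R}}$ be the vibrational quantum in a lattice of depth $V_0$. For a small error $\epsilon$ per tunneling time and $V_0/E_{\rm R}\geq C\ln^8(1/\epsilon)$, the best achievable tunnel energy satisfies
\begin{equation}
c\,\frac{\hbar\omega}{\ln^4(1/\epsilon)}\;\leq\;J\;\leq\;C\,\hbar\omega .
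\label{eq:main}
\end{equation}
The lower bound comes from an explicit drive, and the upper bound holds for the class of drives specified in section~\ref{sec:limit}. Here and below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $\alpha$, $V_0$ or the system size.

We first introduce the sliding lattices. We then show that a displacement or a laser pulse acts as a simple operation on the lattice sites, up to exponentially small corrections. Next we factorize the Harper evolution exactly into such operations, which leads to (\ref{eq:main}), and we discuss orders of magnitude and earlier proposals. Finally we address interactions.

\section{Two-electron atoms in sliding lattices}\label{sec:setup}

We take the atoms considered by GD, with a ground state $g$ and a metastable state $e$, confined to the $xy$ plane. We write $\sigma_+=|e\rangle\langle g|$ and $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$. Along each axis we superimpose two standing waves of the same period $d$, in spatial quadrature. One is at the magic wavelength and shifts both states equally. The other is at the anti-magic wavelength and shifts them oppositely. A resonant running wave with in-plane wavevector ${\bf q}$ couples $g$ and $e$. The Hamiltonian is
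\begin{eqnarray}
H(t)&=&\frac{{\bf p}^2}{2m}+\frac{V_0}{2}\sum_{j=x,y}\left[1-\mu_j(t)\cos\frac{2\pi r_j}{d}-\sigma_z\nu_j(t)\sin\frac{2\pi r_j}{d}\right]\nonumber\\
&&+\frac{\hbar\Omega(t)}{2}\left[e^{i({\bf q}\cdot{\bf r}+\chi)}\sigma_++{\rm h.c.}\right].
\label{eq:H}
\end{eqnarray}
We make no tight-binding or harmonic approximation to (\ref{eq:H}).

From now on we use units with $\hbar=m=\omega=1$, except in final results. We set $s=V_0/E_{\rm R}$ and $\kappa=2\pi/d=2s^{-1/4}$, so that $V_0=2/\kappa^2$. Given a trajectory ${\bf X}(t)$, we choose the amplitudes
\begin{equation}
\mu_j+i\nu_j=(1+i\kappa\ddot X_j)\,e^{i\kappa X_j}.
\end{equation}
The state with $\sigma_z=\sigma$ then feels the potential
\begin{equation}
v({\bf r}-\sigma{\bf X})-\frac{\sigma}{\kappa}\sum_j\ddot X_j\sin\kappa(r_j-\sigma X_j),\qquad
v(\bx)=\sum_j\frac{1-\cos\kappa\xi_j}{\kappa^2}.
\label{eq:pot}
\end{equation}
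The two lattices slide in opposite directions. The second term supplies the force that accelerates the atoms, and is a periodic version of the compensating force of \cite{torrontegui}.

We call {\it configuration} $\bl$ the situation where ${\bf X}=-\bl d/2$ is at rest. The well labeled $\bn$ is then centered at $(\bn+\bl/2)d$ for $g$, and at $(\bn-\bl/2)d$ for $e$. The two potentials are identical, and the $g$ well $\bn$ coincides with the $e$ well $\bn+\bl$.

As site orbital we take the ground state $w$ of ${\bf p}^2/2+v$ in the cell $|\xi_j|<d/2$, with Dirichlet walls. It is even, and its translates are orthonormal. We denote by $\cI_\bl$ the isometry that maps the lattice state $|\bn,\sigma\rangle$ onto $w$ placed in the corresponding well of configuration $\bl$.

\section{Moves and pulses: laser-assisted hopping with full overlap}\label{sec:gates}

The drive is made of two kinds of operations. A {\it move} goes from configuration $\bl$ to $\bl'$ with $\Omega=0$, each component of $\bl$ changing by at most one. A {\it pulse} is applied in a fixed configuration. All operations last a time $1/\delta$, with
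\begin{equation}
\delta=L^{-2},\qquad \kappa\leq\delta ,
\label{eq:delta}
\end{equation}
where $L$ is an integer larger than some constant $L_0$. The second condition means $s\geq16L^8$. For complex $z$ we define
\begin{equation}
M_\bl(z)=z\,D_\bl\,\sigma_++z^*D_\bl^\dagger\,\sigma_- .
\end{equation}

\medskip\noindent{\bf Result 1.} {\it The evolution operator $U$ of a move satisfies
\begin{equation}
\|U\cI_\bl-e^{-i\gamma}\cI_{\bl'}\|\leq Ce^{-cL}.
\label{eq:move}
\end{equation}
For every $\bl$ and every $|z|\leq1$ there is a pulse, with $|{\bf q}|\leq\pi/d$, such that
\begin{equation}
\|U\cI_\bl-e^{-i\gamma}\cI_\bl\,e^{-iM_\bl(z)}\|\leq Ce^{-cL}.
\label{eq:pulse}
\end{equation}
In each case $\gamma$ is a global phase.}
\medskip

The rest of this section gives the proof.

\subsection{Reduction to a single well}

Let $u=\delta t\in[0,1]$. We use the profile $f(u)\propto\exp[-1/(u-\frac14)(\frac34-u)]$ for $\frac14<u<\frac34$, with $f=0$ elsewhere and $\int f=1$. This standard bump function obeys $|f^{(k)}|\leq C^{k+1}(k!)^2$.

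For a move we take ${\bf X}=-(d/2)[\bl+(\bl'-\bl)\int_0^uf]$. Around the well $(\bn,\sigma)$ we set $\bx={\bf r}-\bn d-\sigma{\bf X}$ and write the wavefunction as $\exp[i\sigma\dot{\bf X}\cdot\bx+\frac i2\int\dot{\bf X}^2{\rm d}t]\,\psi(\bx,u)$. This adds the inertial term $\sigma\ddot{\bf X}\cdot\bx$ to (\ref{eq:pot}), and gives
\begin{equation}
i\delta\,\partial_u\psi=\left[{\bf p}^2/2+v(\bx)+Y(u)\right]\psi ,
\label{eq:cell}
\end{equation}
with
\begin{equation}
Y=-\sigma\pi\delta^2f'(u)\sum_j(\ell'_j-\ell_j)\,\frac{\kappa\xi_j-\sin\kappa\xi_j}{\kappa^2}.
\label{eq:Ymove}
\end{equation}
The equation does not depend on $\bn$. Changing the sign of $\sigma$ amounts to applying the parity $\Pi:\bx\to-\bx$.

For a pulse we take $\Omega=2\rho\,\delta f(u)$ with $|\rho|\leq2$, and
\begin{equation}
{\bf q}=\frac{2\pi}{d}(\alpha\ell_x-k)\,{\bf e}_y ,
\end{equation}
where $k$ is the integer closest to $\alpha\ell_x$. At the common center $(\bn+\bl/2)d$ of two coinciding wells, $e^{i{\bf q}\cdot{\bf r}}$ equals the phase factor in (\ref{eq:D}) times the constant $(-1)^{k\ell_y}$. We measure $\bx$ from this center, and absorb the laser phase at $\bx=0$ in the state $|e\rangle$ of this well. The spinors $\psi|e\rangle\pm(\Pi\psi)|g\rangle$ then keep their form during the evolution, and $\psi$ obeys (\ref{eq:cell}) with
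\begin{equation}
Y=\pm\rho\,\delta f(u)\,e^{i{\bf q}\cdot\bx}\,\Pi .
\label{eq:Ypulse}
\end{equation}

\subsection{Adiabatic following with exponential accuracy}\label{sec:adiab}

We solve (\ref{eq:cell}) by an optimally truncated adiabatic series \cite{nenciu}, expanding the anharmonicity at the same time. We regard $\kappa/\delta\leq1$ and $|{\bf q}|/\kappa\leq1/2$ as fixed parameters. The Hamiltonian in (\ref{eq:cell}) then has the Taylor series
\begin{equation}
1+H_0+\sum_{l\geq1}\delta^lW_l(u),\qquad H_0=({\bf p}^2+\bx^2)/2-1 .
\end{equation}
Each $W_l$ is a sum of polynomials in $\bx$ of degree at most $l+2$, with coefficients bounded by $C^l$, possibly multiplied by $\Pi$ and by $f$ or $f'$. For real $\bx$, the Taylor remainder starting at order $l$ is bounded by $(C\delta)^l(1+|\bx|)^{l+2}$.

Let $\phi_0$ be the ground state of $H_0$, and ${\cal P}_n$ the span of the states with at most $n$ quanta. We look for $\psi=e^{-i\Theta}\phi$ with
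\begin{equation}
\phi=\sum_{j=0}^N\delta^j\phi_j,\qquad
\Theta(u)=\frac1\delta\int_0^u\Bigl(1+\sum_{j=1}^N\delta^jE_j\Bigr){\rm d}u' ,
\end{equation}
and $\langle\phi_0|\phi_j\rangle=0$ for $j\geq1$. Order by order, (\ref{eq:cell}) gives
\begin{equation}
E_j=\sum_{l=1}^j\langle\phi_0|W_l|\phi_{j-l}\rangle,\qquad
H_0\phi_j=i\phi'_{j-1}+\sum_{l=1}^j(E_l-W_l)\phi_{j-l}.
\label{eq:rec}
\end{equation}
This determines $E_j$ and $\phi_j\in{\cal P}_{3j}$, independently of $N$.

To bound these coefficients, we introduce for any function $F(u)$ the norms
\begin{equation}
|F|_k=\sum_{i=0}^k\frac{\sup_u\|F^{(i)}(u)\|}{i!\,(C_1N)^i},\qquad k\leq N+1 .
\end{equation}
They are submultiplicative by the Leibniz rule, and $|F'|_{k-1}\leq C_1Nk\,|F|_k$. For a large enough constant $C_1$, both $|f|_{N+1}$ and $|f'|_{N+1}$ are bounded independently of $N$. On ${\cal P}_n$, each component of $\bx$ or ${\bf p}$ has norm at most $\sqrt{2n+2}$. For $l\leq N$, the restriction of $W_l$ to ${\cal P}_{3N}$ therefore satisfies $|W_l|_{N+1}\leq(CN^{3/2})^l$.

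Choose $\Lambda=CN^2$ so that $|W_l|_{N+1}\leq\Lambda^l$ and $C_1N(N+1)\leq\Lambda$. Set $x_j=\Lambda^{-j}|\phi_j|_{N+1-j}$ and $y_j=\Lambda^{-j}|E_j|_{N+1-j}$. Since $H_0\geq1$ on the complement of $\phi_0$, equation (\ref{eq:rec}) implies
\begin{equation}
y_j\leq\sum_{l=1}^jx_{j-l},\qquad x_j\leq x_{j-1}+\sum_{l=1}^j(y_l+1)\,x_{j-l},\qquad x_0=1 .
\end{equation}
With equalities, the generating function $x(\lambda)=\sum x_j\lambda^j$ would solve $x=1+\lambda x+\lambda x(x+1)/(1-\lambda)$. This solution is analytic near $\lambda=0$, so $x_j,y_j\leq C^j$. Taking $N=j$, we obtain
\begin{equation}
\|\phi_j\|,\ |E_j|\leq(Cj^2)^j,\qquad \|\phi_j'\|\leq Cj\,(Cj^2)^j .
\label{eq:growth}
\end{equation}

We now fix $N=\lfloor c_0L\rfloor$, with $c_0$ small enough that $CN^2\delta\leq1/2$ for the constants above. Inserting $\phi$ in (\ref{eq:cell}) leaves the term $i\delta^{N+1}\phi_N'$, the products $\delta^{l+j}E_l\phi_j$ with $l+j>N$, and the Taylor remainders of order $N+1-j$ acting on $\delta^j\phi_j$. These $O(N^2)$ terms each have norm at most $C2^{-N}$. Summing (\ref{eq:growth}) also gives, uniformly in $u$ and $\rho$,
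\begin{equation}
\phi=\phi_0+O(\delta),\qquad \Theta(u)=\frac u\delta+\int_0^uE_1\,{\rm d}u'+O(\delta).
\label{eq:Theta}
\end{equation}
Here $E_1=0$ for a move and $E_1=\pm\rho f$ for a pulse. In particular $e^{-i\Theta}$ is bounded.

Finally we multiply $\phi$ by a smooth even cutoff $\zeta(\kappa\bx)$, equal to $1$ for $\max_j|\xi_j|\leq d/8$ and to $0$ for $\max_j|\xi_j|\geq d/4$. The additional errors involve $\phi$ and $\nabla\phi$ in the region $\kappa|\bx|\geq\pi/4$. There we use $1\leq(4\kappa|\bx|/\pi)^N$ and $\phi\in{\cal P}_{3N}$, which bounds them by $C\sqrt N(C\kappa\sqrt N)^N\leq C2^{-N}$. Thus $e^{-i\Theta}\zeta\phi$ solves (\ref{eq:cell}) up to a residual that is supported in one cell and has norm at most $Ce^{-cL}$.

\subsection{Action on the whole lattice}\label{sec:lattice}

Near $u=0$ and $u=1$ we have $f=0$, and (\ref{eq:rec}) reduces to stationary perturbation theory. All operations therefore begin and end with the same even function $\zeta\phi$. Once normalized we call it $\tilde w$. It is an eigenfunction of the Dirichlet cell problem up to a residual $Ce^{-cL}$, with energy $1+O(\delta)$. Inside the cell $v\geq2\bx^2/\pi^2$, so comparison with a harmonic oscillator puts the second Dirichlet eigenvalue above $4/\pi>1$. Hence $\|\tilde w-w\|\leq Ce^{-cL}$.

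For a given internal state, the packets and residuals attached to different wells have disjoint supports. Their squared norms add, so the single-well estimate holds for any normalized superposition. Duhamel's formula multiplies the residual by the duration $1/\delta=L^2$, which only changes the constants. Unitarity then forces $|e^{-i\Theta(1)}|=1+O(e^{-cL})$, and we may replace $\Theta(1)$ by its real part.

For a move, this phase is the same for all wells, and by parity for both internal states. This proves (\ref{eq:move}).

For a pulse, the states $w\,(|e\rangle\pm|g\rangle)$ acquire phases $\gamma(\pm\rho)$, where $\gamma(\rho)={\rm Re}\,\Theta(1)$ is a polynomial in $\rho$. Their mean is a global phase. Their half-difference is a rotation angle $\theta(\rho)=\rho+O(\delta)$, by (\ref{eq:Theta}). By continuity, $\rho$ can be chosen so that $\theta=|z|$ exactly. Restoring the local laser phase and adjusting $\chi$ gives (\ref{eq:pulse}).

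\section{Spiral sequence: Harper Hamiltonian for arbitrary $\alpha$}

\subsection{Exact factorization}\label{sec:fact}

The operators $M_\bl$ do not commute, and a product of pulses generates unwanted hopping terms. These terms are, however, of a very restricted kind, because
\begin{equation}
D_\bl^\dagger=D_{-\bl},\qquad D_\bl D_{\bl'}=e^{i\pi\alpha(\ell_x\ell'_y-\ell_y\ell'_x)}D_{\bl+\bl'} .
\label{eq:algebra}
\end{equation}
Only $O(L^2)$ independent terms exist up to range $L$. We shall cancel them by further pulses.

Let $|\bl|=\max(|\ell_x|,|\ell_y|)$. For $A=\sum a_\bl D_\bl$ we define
\begin{equation}
\|A\|_*=\sum_\bl2^{|\bl|}\,\|a_\bl\| ,
\end{equation}
where the $a_\bl$ are numbers or $2\times2$ matrices. This norm is complete and bounds the operator norm. By (\ref{eq:algebra}) it is submultiplicative for every $\alpha$. We take as target any Hamiltonian $JK$ with $K$ scalar, Hermitian and $\|K\|_*$ finite. The Harper model has $\|K\|_*=8$. The flat-band model of Kapit and Mueller \cite{kapit}, whose hopping decays as a Gaussian, is also included.

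We order the vectors $\bl$ along the square spiral that starts at the origin. Its first $(2L+1)^2$ points fill the square $|\bl|\leq L$. For scalar $A=\sum a_\bl D_\bl$ and $B=\sum b_\bl D_\bl=B^\dagger$, let
\begin{equation}
S(A,B)=\Bigl[\prod_\bl e^{-iM_\bl(a_\bl)}\Bigr]\,R\,\Bigl[\prod_\bl e^{-iM_\bl(b_\bl)}\Bigr]\,R^\dagger ,
\label{eq:S}
\end{equation}
with later points of the spiral on the left. The rotation $R=e^{-i\pi\sigma_y/4}$ is itself a pulse, with $\bl=0$ and $z=-i\pi/4$.

\medskip\noindent{\bf Result 2.} {\it If $\tau>0$ and $\tau\|K\|_*\leq1/80$, there exist $A$ and $B=B^\dagger$ with $\|A\|_*+\|B\|_*\leq2\tau\|K\|_*$ such that, for every lattice state $\psi$,
\begin{equation}
S(A,B)\,\bigl(\psi\otimes|g\rangle\bigr)=\bigl(e^{-i\tau K}\psi\bigr)\otimes|g\rangle .
\label{eq:exact}
\end{equation}}

To prove this, write $\Xi=(A,B)$ and $\|\Xi\|=\|A\|_*+\|B\|_*$, and assume $\|\Xi\|\leq1/40$. The operator $S$ is an ordered product of factors $e^{-iZ_k}$, where $Z_k$ is either $M_\bl(a_\bl)$ or $RM_\bl(b_\bl)R^\dagger$. The $Z_k$ are real-linear in $\Xi$, and $y=\sum_k\|Z_k\|_*\leq2\|\Xi\|\leq1/20$. The product therefore converges, and $\|S-1\|_*\leq e^y-1<1$. The logarithmic series defines a Hermitian operator $G=i\ln S$. Since $R\sigma_xR^\dagger=-\sigma_z$,
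\begin{equation}
G=A\sigma_++A^\dagger\sigma_--B\sigma_z+G_2 ,
\end{equation}
where $G_2$ contains the terms of degree two and higher in the $Z_k$.

Replacing each $Z_k$ by its norm and each coefficient by its modulus shows that the series $G_2$ is majorized by $-\ln(2-e^y)-y$. The derivative of this function is $2(e^y-1)/(2-e^y)$, which is below $1/8$ for $y\leq1/20$. Differentiating along the segment joining two points of the ball gives
\begin{equation}
\|G_2(\Xi)-G_2(\Xi')\|_*\leq\frac18\sum_k\|Z_k-Z_k'\|_*\leq\frac14\|\Xi-\Xi'\| .
\end{equation}
The map $Q(\Xi)=(\langle e|G_2|g\rangle,\langle g|G_2|g\rangle)$ thus has Lipschitz constant $1/2$. It vanishes at the origin, and its second component is Hermitian. It follows that the iteration
\begin{equation}
\Xi\mapsto(0,\tau K)-Q(\Xi)
\label{eq:iter}
\end{equation}
is a contraction of the ball $\|\Xi\|\leq2\tau\|K\|_*$ into itself. At its fixed point $\langle e|G|g\rangle=0$ and $\langle g|G|g\rangle=\tau K$, which proves (\ref{eq:exact}).

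Note that the block $\langle e|G|e\rangle$ is left free. This is why the available pulses provide exactly as many parameters as there are conditions. The iteration (\ref{eq:iter}) converges geometrically, and gives the pulse angles and phases.

\subsection{Tunnel energy and accuracy}\label{sec:main}

We now keep in (\ref{eq:S}) only the factors with $|\bl|\leq L$. As $M_\bl(z)$ has operator norm $|z|$, this changes $S$ by at most
\begin{equation}
\sum_{|\bl|>L}(|a_\bl|+|b_\bl|)\leq2^{-L}\tau\|K\|_* .
\end{equation}
One period of the drive consists of the pulse $R^\dagger$, a first spiral, the pulse $R$ and a second spiral. In each spiral the lattices stop at every configuration for one pulse, and then return to $\bl=0$ in $L$ moves. The number of operations is $n_L=4(2L+1)^2+2L\leq40L^2$, and the period is $T=n_LL^2/\omega$.

We set $\tau=1/(80\|K\|_*)$ and $J=\hbar\tau/T$. Let $\cI$ be the restriction of $\cI_{\bf 0}$ to the state $g$. All operators involved are isometries, so the errors of successive operations add. By Results 1 and 2, the error per period is at most $Cn_Le^{-cL}+2^{-L}$. We arrive at our main statement.

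\medskip\noindent{\bf Result 3.} {\it For any $\alpha$, any $L\geq L_0$ and any depth $s\geq16L^8$, the spiral drive has
\begin{equation}
J\geq\frac{\tau}{40}\,\frac{\hbar\omega}{L^4}.
\end{equation}
At every time $t$ that is a multiple of $T$, the exact evolution operator of (\ref{eq:H}) satisfies
\begin{equation}
\left\|U(t)\,\cI-e^{-i\Gamma t}\,\cI\,e^{-iJKt/\hbar}\right\|\leq C\,\frac{Jt}{\hbar}\,e^{-cL}.
\label{eq:thm}
\end{equation}
Here $\Gamma$ is a real number, and the constants depend only on $\|K\|_*$.}
\medskip

Choosing $L$ proportional to $\ln(1/\epsilon)$ gives the lower bound in (\ref{eq:main}). At fixed accuracy, $J/E_{\rm R}$ grows as $\sqrt s$. One can also improve both quantities together. For instance, $L\sim s^{1/16}$ gives $J\propto s^{1/4}E_{\rm R}$ and $\epsilon\leq C\exp(-cs^{1/16})$.

Equation (\ref{eq:thm}) holds in operator norm on the infinite lattice. For an ideal Fermi gas it therefore controls the one-body density matrix, whatever the number of atoms.

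\subsection{Upper bound on the tunnel energy}\label{sec:limit}

A bounded force limits the speed of atom transport \cite{torrontegui,lam}. We now derive the corresponding limit on $J$.

Consider any Hamiltonian ${\bf p}^2/2m+V({\bf r},t)$, with any number of internal states and $\|\partial_xV\|\leq F$. Let the sites be represented by orthonormal orbitals that vanish for $|x-n_xd|>d/4$, any tails being counted in the error. Let $p_0$ be the root-mean-square momentum along $x$ in the orbital $\bn=0$.

\medskip\noindent{\bf Result 4.} {\it Suppose that $T\leq\hbar/4J$, and that the evolution reproduces that of (\ref{eq:harper}) within $1/50$ in norm at all multiples of $T$ up to $\hbar/4J$. Then
\begin{equation}
J\leq\max\left(\frac{10\,\hbar p_0}{md},\ \hbar\sqrt{\frac{5F}{4md}}\right).
\label{eq:limit}
\end{equation}}

Start with an atom on the site $\bn=0$, and choose a multiple $t$ of $T$ with $\vartheta=Jt/\hbar\in[1/8,1/4]$. In the Harper model, the first-order term of the evolution has norm $\sqrt2\,\vartheta$ on the sites with $n_x\neq0$. There are 36 closed paths of four steps, so $\|K^2|0\rangle\|\leq6$, and the Taylor remainder is at most $3\vartheta^2$. The norm on these sites is thus at least $\sqrt2\,\vartheta-3\vartheta^2>0.12$.

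Let $\beta(x)$ rise linearly from $0$ at $|x|=d/4$ to $1$ at $|x|=3d/4$, and be constant otherwise. The exact state obeys $\|\beta\psi(0)\|=0$ and $\|\beta\psi(t)\|\geq1/10$. The equation of motion for $p_x\psi$ gives $\|p_x\psi(t')\|\leq p_0+Ft'$. The continuity equation and the Cauchy--Schwarz inequality give ${\rm d}\|\beta\psi\|/{\rm d}t'\leq(2/md)\|p_x\psi\|$. Integrating, we find
\begin{equation}
\frac1{10}\leq\frac{2p_0t+Ft^2}{md}\leq\frac{\hbar p_0}{2mdJ}+\frac{\hbar^2F}{16\,mdJ^2}.
\end{equation}
One of the last two terms is at least $1/20$, which proves (\ref{eq:limit}).

For the force $F=\pi V_0/d$ of a lattice of depth $V_0$, the second entry of (\ref{eq:limit}) is $0.45\,\hbar\omega$. The first is at most $3.2\,\hbar\omega$ if the kinetic energy is below $V_0$. Any drive with $F=O(V_0/d)$ and $p_0^2=O(mV_0)$ therefore obeys the upper bound in (\ref{eq:main}). The spiral drive belongs to this class, with the orbitals $\tilde w$, so its scaling with $V_0$ is optimal.

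\subsection{Conditions of validity}

The statements above concern the Hamiltonian (\ref{eq:H}). Their use in an experiment calls for several remarks.
\begin{itemize}
\item The clock laser must supply $|{\bf q}|\leq\pi/d$, which requires $d\geq\lambda_0/2$. For Yb, $\lambda_0=578$~nm, and the anti-magic wavelength $1.12~\mu$m \cite{gd} gives $d=560$~nm. The magic beams must cross at an angle to match this period. The clock beam stays in the $yz$ plane, within about $31^\circ$ of the $z$ axis, and its direction is switched between pulses.

\item The uniform part of the anti-magic light shift must be compensated. One can vary the contrast of the standing waves at constant intensity, or track the shift with the clock frequency.

\item Spontaneous emission is absent from (\ref{eq:H}). At fixed wavelengths its rate grows at most as $V_0$, whereas $J$ grows as $\sqrt{V_0}$. It will eventually limit the useful depth.

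\item We have not optimized the constants, and the depths at which Result 3 certifies a given error are far beyond experimental values. At realistic depths one would use a short sequence.
\end{itemize}

The shortest sequence keeps only the first iterate $(0,\tau K)$ of (\ref{eq:iter}). The rotations $R$ of consecutive periods then cancel. Visiting the four neighbors in a time-symmetric order takes six moves and six pulses per period, and leaves corrections of relative order $\tau^2$. By (\ref{eq:algebra}), these corrections do not affect the uniformity of the flux. Table~\ref{tab} gives the resulting scales. It rests on assumed durations, and is an indication rather than a certified performance.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Depth $V_0/E_{\rm R}$ & $\hbar\omega/E_{\rm R}$ & $J/E_{\rm R}$ & $J/h$ for Yb\\
\hline\hline
30 & 11 & 0.03 & 29 Hz\\
300 & 35 & 0.10 & 92 Hz\\
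3000 & 110 & 0.32 & 290 Hz\\
\hline
\end{tabular}
\caption{Tunnel energy $J=\hbar\omega/108\pi$ of the short sequence, assuming two oscillation periods per move, one per pulse, and $\tau=1/3$. We take $E_{\rm R}/h=900$~Hz. At $V_0=30\,E_{\rm R}$, the superlattice scheme \cite{gd} gives $J=0.009\,E_{\rm R}$.}
\label{tab}
\end{table}

\subsection{Comparison with earlier proposals}

In the GD scheme, the superlattice distinguishes left from right links by their resonance frequency. The Rabi frequency must stay below the superlattice offset, off-resonant errors vanish only as a power of their ratio, and $J$ is further reduced by the orbital overlap. Here the links are distinguished by position, and a pulse acts on fully overlapping wells. This is why deepening the lattice increases $J$. The price is a time-dependent lattice and a stroboscopic description. Periodic driving is in any case needed to pass the static bound of \cite{onishi}.

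Neither transport nor its use for tunneling gates is new. Our pulse between coinciding wells is a lattice-wide relative of the shuttle gate of \cite{gonzalez}, and the aim of bypassing the recoil scale is already that of \cite{sajid}. Related programmable sequences have recently been developed for lattice fermions \cite{calliari,kum}. Our contributions are the factorization (\ref{eq:exact}), the error bound (\ref{eq:thm}) in the continuum, and the resulting two-sided estimate (\ref{eq:main}).

The factorization is an infinite-dimensional instance of the product coordinates of Wei and Norman \cite{wei}. It needs $O(\ln^2(1/\epsilon))$ pulses per tunneling time. A Trotter--Suzuki formula of order $2k$ \cite{suzuki} is guaranteed to reach the same error with $O(\epsilon^{-1/2k})$ pulses, and its prefactor grows exponentially with $k$. Polylogarithmic costs are known for quantum computers \cite{haah}, using ancillary qubits and individually addressed gates. Here every operation is global, and two internal states suffice.

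\section{Role of interactions}

At the end of each period the atoms are all in $g$, in a lattice at rest. Interactions can therefore be included by waiting between successive sequences. Consider ${\cal N}$ bosons with a state-independent pair potential $V_{\rm int}({\bf r})$ that vanishes for $|{\bf r}|\geq d/2$ and satisfies $|V_{\rm int}|\leq\Upsilon J$. In this section, constants may depend on ${\cal N}$ and $\Upsilon$. The target is
\begin{equation}
H_{\rm Hub}=J\sum_{i=1}^{\cal N}K_i+H_U,\qquad H_U=\frac{U_0}2\sum_\bn\hat n_\bn(\hat n_\bn-1),
\end{equation}
with $U_0=\int\!\!\int|w({\bf r})|^2V_{\rm int}({\bf r}-{\bf r}')|w({\bf r}')|^2\,{\rm d}^2r\,{\rm d}^2r'$.

\medskip\noindent{\bf Result 5.} {\it For $\epsilon<1/2$ and $s\geq C\ln^8(1/\epsilon)$, there is a drive with $J\geq c\,\epsilon^2\hbar\omega/\ln^4(1/\epsilon)$ that reproduces the evolution under $H_{\rm Hub}$, at multiples of its period and up to a global phase, with an error at most $\epsilon Jt/\hbar$.}
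\medskip

We now let $\tau$ be small. We apply the spiral sequence, of duration $T_{\rm s}=n_LL^2$, and then wait until the time $T=T_{\rm s}/\tau$. Thus $J=\tau/T=\tau^2/T_{\rm s}$. The total interaction ${\cal V}$ has norm at most $CJ$, so neglecting it during the sequence costs $CJT_{\rm s}=C\tau^2$.

To treat the waiting stage, recall that for small $\kappa$ the Bloch bands of ${\bf p}^2/2+v$ lie within $O(\kappa^2)$ of the oscillator levels $1,2,\ldots$ \cite{dlmf}. By section~\ref{sec:lattice}, the translates of $\tilde w$ provide at each quasi-momentum an approximate eigenvector, with residual $Ce^{-cL}$ and a common energy close to $1$. The lowest band therefore has width $O(e^{-cL})$, and its projector is within $Ce^{-cL}$ of $\cI\cI^\dagger$.

Let $P$ project all atoms on this band. Let $H_{\rm f}$ be the free ${\cal N}$-body Hamiltonian measured from the band energy. We may set $H_{\rm f}P=0$ at the cost $CTe^{-cL}$, and $H_{\rm f}\geq1/2$ on the complement of $P$. The operator $\Sigma=-H_{\rm f}^{-1}(1-P){\cal V}P$ has norm at most $CJ$ and satisfies
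\begin{equation}
(H_{\rm f}+{\cal V})(P+\Sigma)-(P+\Sigma)P{\cal V}P={\cal V}\Sigma-\Sigma{\cal V}P .
\end{equation}
By Duhamel's formula, the evolution on the range of $P$ is generated by $P{\cal V}P$, up to an error $C(J+TJ^2)\leq C\tau^2$. Orbitals $\tilde w$ on different sites are too far apart to interact, so $P{\cal V}P$ represents $H_U$ up to $CJe^{-cL}$.

One period therefore acts as $e^{-i(T-T_{\rm s})H_U}e^{-i\tau\sum K_i}$, up to an error $C(\tau^2+Te^{-cL})$. This product differs from $e^{-iTH_{\rm Hub}}$ by at most $C\tau^2$, because $T_{\rm s}\|H_U\|\leq C\tau^2$ and $T\|H_U\|\leq C\tau$. Taking $L=\lceil C\ln(1/\tau)\rceil$ makes the total error $C\tau^2$ per period, that is $C\tau$ per tunneling time. The choice $\tau=c\,\epsilon$ completes the proof.

\section{Conclusion and perspectives}

We have shown that the Harper Hamiltonian can be realized at any flux with a tunnel energy of the order of the vibrational quantum, up to logarithms of the accuracy. The scheme uses two internal states and plane waves only, with neither tilt nor superlattice. Within the class of drives of section~\ref{sec:limit}, the growth of $J$ as $\sqrt{V_0}$ cannot be improved.

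Several questions remain open. We do not know the best power of the logarithm in (\ref{eq:main}). Our treatment of interactions covers bounded potentials and a fixed number of atoms, and leaves out contact interactions and the thermodynamic limit. On the practical side, optimized transport \cite{lam} should shorten the moves, and a numerical study is needed to determine the accuracy at moderate depths. Finally, the factorization of section~\ref{sec:fact} carries over to matrix-valued hopping amplitudes. This suggests an extension to non-Abelian gauge fields with the nuclear spin of fermionic isotopes, provided the corresponding spin-dependent pulses are available.

\end{document}
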